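\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Ricci pinched minimal submanifolds\\ of odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ejiri's bound on the Ricci curvature of a compact minimal submanifold of the unit sphere is sharp only in even dimension. We find the sharp bound in odd dimension, and the submanifolds that attain it, for hypersurfaces of every odd dimension $n\geq5$, and in arbitrary codimension for $n=3$ and for all large odd $n$. We also find, in every dimension, the sharp bound that forces simple connectivity.
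\end{abstract}

Let $f\colon M^n\to\Sf^{n+m}$ be a minimal isometric immersion of a compact connected Riemannian manifold without boundary into the unit sphere. In 1979, N. Ejiri \cite{E} proved that if $n\geq4$ and the (not normalized) Ricci curvature is at least $n-2$, then $f$ is totally geodesic, apart from a Clifford torus with factors of equal dimension and the complex projective plane. Both exceptions have even dimension, which leaves the problem of finding the optimal constant when $n$ is odd.

For $n=2k+1\geq5$ there is a natural candidate. The Clifford torus
$$
\mathbb T^n=\Sf^k\big(\sqrt{k/n}\big)\times\Sf^{k+1}\big(\sqrt{(k+1)/n}\big)\subset\Sf^{n+1}
$$
satisfies
\be
\Ric_M\geq\frac{n(n-3)}{n-1}=n-2-\frac{2}{n-1},\tag{$\ast$}
\ee
with equality along its first factor. H. Li \cite{Li} covered half of the distance from Ejiri's constant, showing that $\Ric_M>n-2-1/(n-1)$ forces $f$ to be totally geodesic. Hasanis and Vlachos \cite{HV} proved that strict inequality in $(*)$ makes $M^n$ homeomorphic to a sphere. For submanifolds that need not be minimal, see \cite{V,XG,XLG,DV,GTZ}. The topological results do not exclude minimal spheres that satisfy $(*)$ without being totally geodesic. To our knowledge, whether these exist was open even for hypersurfaces.

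\begin{theorem}\label{thm1}
There is an absolute constant $n_0$ with the following property. Let $f\colon M^n\to\Sf^{n+m}$, with $n\geq5$ odd, be a compact minimal submanifold that satisfies $(*)$. Assume that $m=1$ or that $n\geq n_0$. Then one of the following holds:
\begin{itemize}
\item[(i)] $f$ is totally geodesic.
\item[(ii)] $f$ is an embedding onto the torus $\mathbb T^n$ in a totally geodesic $\Sf^{n+1}$.
\end{itemize}
\end{theorem}

In dimension three, the best constant we know of is due to Y.-B. Shen \cite{Sh}, who proved that $\Ric_M\geq1$ forces $f$ to be totally geodesic. Here the extremal example is of a different kind. The \emph{Veronese immersion} is the minimal immersion of the $n$-sphere of curvature $n/(2n+2)$ given by an orthonormal basis of quadratic spherical harmonics. It induces an embedding of $\R\mathbb P^n$, and for $n=3$ its Ricci curvature is $3/4$.

\begin{theorem}\label{thm2}
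Let $f\colon M^3\to\Sf^{3+m}$ be a compact minimal submanifold with $\Ric_M\geq3/4$. Then $f$ is totally geodesic, or it is the Veronese immersion of the three-sphere or of $\R\mathbb P^3$.
\end{theorem}

The Veronese immersion is extremal in every dimension for a topological question. The next result gives, for minimal submanifolds, the sharp form of the lemma on simple connectivity in \cite{DV}.

\begin{theorem}\label{thm3}
Let $f\colon M^n\to\Sf^{n+m}$, $n\geq2$, be a compact minimal submanifold with $\Ric_M\geq n(n-1)/(2n+2)$. Then $M^n$ is simply connected, or $f$ is the Veronese embedding of $\R\mathbb P^n$.
\end{theorem}

\noindent\emph{Remarks}: $(i)$ We do not settle the case $m\geq2$ and $5\leq n<n_0$. The constant $n_0$ is effective but very large.

\noindent $(ii)$ In Theorems \ref{thm1} and \ref{thm2}, the squared norm $S$ of the second fundamental form may take values on both sides of $n$. Hence they do not follow from the theorem of Simons \cite{Si} or from its refinements that bound $S$, such as \cite{LL,Lu,Lei,LZ,XZ}.
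\vspace{1ex}

Dajczer and Vlachos \cite{DV} turn a Ricci bound into the inequality of Lawson and Simons \cite{LS} by adding two estimates, with weights chosen to cancel a term of unknown sign. We use an elementary case of the Lawson--Simons inequality to control the region where $S>n$, and we add two divergence formulas, with weights that depend on the point. One is the formula of Simons. The other is a classical commutation identity (cf.\ \cite{BE}), of the kind that Peng and Terng \cite{PT} applied to the square of the shape operator. In higher codimension we work with the largest eigenvalue of the Gram matrix of the shape operators, as Lu did in \cite{Lu}.

\section{The pinching condition}

In this section, we prove the two algebraic inequalities behind Theorem \ref{thm1}. Let $\a$ be the second fundamental form of $f$, and let $A_a=(h^a_{ij})$ be the shape operators for an orthonormal normal basis $\{\xi_a\}$. Set $T=\sum_aA_a^2$, so that $S=\tr T$. The Gauss equation gives
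\be\label{gauss}
\Ric_M=(n-1)I-T.
\ee
Thus, for $n=2k+1\geq5$, the condition $(*)$ says that
$$
T\leq\kappa I,\quad\text{where}\quad\kappa=\frac{k+1}{k}=\frac{n+1}{n-1}\leq\frac32 .
$$
In particular, the eigenvalues of any $A_a/\sqrt\kappa$ form a vector $x\in[-1,1]^n$ with $\sum_ix_i=0$. For such a vector, we denote
$$
d_i=1-x_i^2,\qquad s=\sum_ix_i^2,\qquad D=\sum_id_i=n-s,\qquad s_0=n/\kappa,
$$
and
$$
\C=\sum_{i<j}(1+\kappa x_ix_j)(x_i^2-x_j^2)^2=n\sum_ix_i^4-s^2-\kappa F^2,
$$
where $F=\sum_ix_i^3=-\sum_id_ix_i$.

\begin{proposition}\label{zero}
We have $D\geq1$. Moreover:
\vspace{1ex}

\noindent $(i)$ If $s\leq s_0$, then $\C\geq0$.
\vspace{1ex}

\noindent $(ii)$ If $s>s_0$, then $D<2$ and
\be\label{main}
\C\geq\Big(\frac{2+D}{4}+\frac1{50}\Big)\kappa s(s-s_0).
\ee
\end{proposition}

\proof Replacing $x$ by $-x$ if necessary, we may assume that there is a set $I$ of $k+1$ indices on which $x_i\leq0$. Let $J$ be its complement. Then
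\be\label{ls}
\sigma=\sum_{j\in J}x_j=-\sum_{i\in I}x_i\leq k.
\ee
For a hypersurface, the inequality $\kappa\sigma^2\leq k(k+1)$ is that of Lawson and Simons for the splitting given by $I$ and $J$. Since $d_i\geq1-|x_i|$, we obtain $\sum_Id_i\geq k+1-\sigma\geq1$. Hence $D\geq1$.

We may assume $s>0$. Set $u=F/s$ and $w=s/n$, and write
$$
t^2-ut-w=(t-p)(t+q),\qquad p,q>0.
$$
Let $E=\sum_i(x_i-p)^2(x_i+q)^2$. Expanding gives $E=\sum_ix_i^4-F^2/s-s^2/n$, and therefore
\be\label{CE}
\C=nE-\kappa su^2(s-s_0).
\ee
This proves part $(i)$.

Hereafter, let $X=s-s_0>0$. Then
$$
D=D_0-X,\quad\text{where}\quad D_0=n-s_0=2-\frac1{k+1}.
$$
Hence $D<2$ and $X\leq D_0-1=1/\kappa$. We distinguish two cases.
\vspace{1ex}

\noindent\emph{Case I}. Suppose that $|x_l|<1/6$ for some $l$. Set $e=D-1$, so that $\kappa X=1-\kappa e$ and $0\leq\kappa e<1$. We have $d_l>35/36$ and $\sum_{i\neq l}d_i<e+1/36$. Thus $|F|<e+1/5$, which gives $\kappa F^2\leq1.6e+0.06$. Consequently,
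\begin{align*}
\C&=\sum_{i<j}(d_i-d_j)^2-\kappa F^2\geq(n-1)d_l^2-2\sum_{i\neq l}d_i-\kappa F^2\\
&\geq0.94(n-1)-3.6e-0.12.
\end{align*}
Since $s\leq n-1$ and $n\geq5$, the right-hand side of \eqref{main} is at most
$$
(0.77+e/4)\big(n-1-(n+1)e\big)\leq0.77(n-1)-3.6e,
$$
and \eqref{main} follows.
\vspace{1ex}

\noindent\emph{Case II}. Suppose that $|x_i|\geq1/6$ for all $i$. The Cauchy--Schwarz inequality gives
$$
F^2\leq D\sum_id_ix_i^2=D\Big(D-\sum_id_i^2\Big)\leq D^2s/n.
$$
Hence
\be\label{u}
u^2\leq\frac{D_0^2}{ns_0}=\frac1{k(k+1)}.
\ee
Since $w\leq1-1/n$, we obtain $p=u/2+\sqrt{w+u^2/4}\leq1+|u|/2$. In particular, $p/8<1/6$, and so $p-x_i\geq9p/8$ for $i\in I$.We claim that also $x_j+q\geq9p/8$ for $j\in J$. We have $x_j\geq1-(k-\sigma)$, and $k-\sigma\leq D-1<1$, so these $x_j$ are positive. Thus $\sum_Jd_j\geq k-\sigma$ and $D\geq1+2(k-\sigma)$. It follows that $x_j\geq(k+2)/(2k+2)$. By \eqref{u}, this exceeds $u+1/6$: for $k=2$ compare $2/3$ with $0.58$, and for $k\geq3$ compare $1/2$ with $0.46$. As $q=p-u$, the claim follows.

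Therefore $E\geq\frac{81}{64}p^2G$, where
$$
G=\sum_{i\in I}(x_i+q)^2+\sum_{j\in J}(x_j-p)^2=s-2\sigma(p+q)+(k+1)q^2+kp^2.
$$
Using \eqref{ls} and then the Cauchy--Schwarz inequality, we obtain
$$
G\geq X+(k+1)(q-1/\kappa)^2+k(p-1)^2\geq X+\frac{k^2}{n}(\kappa q-p)^2.
$$
Set $t=p(\kappa q-p)=\kappa w-p^2$. Since $\kappa w\geq1$ and $n/k^2\leq5/4$, we have
$$
p^2G\geq(\kappa w-t)X+\frac{k^2}{n}t^2\geq\kappa wX-\frac{nX^2}{4k^2}\geq\kappa wX\Big(1-\frac{5X}{16}\Big).
$$
In view of \eqref{CE}, it remains to show that
$$
\frac{81}{64}\Big(1-\frac{5X}{16}\Big)\geq\frac{2+D}{4}+\frac1{50}+u^2.
$$
By \eqref{u}, the right-hand side is at most
$$
1-\frac X4+\frac1{50}+\frac{4-k}{4k(k+1)}\leq1.11-0.25X.
$$
The left-hand side is at least $1.265-0.4X$. Since $X<1$, the proof is complete.\qed
\vspace{2ex}

The second inequality will control the gradient terms. Given a symmetric $3$-tensor $h$ on $\R^n$ and a vector $v\in\R^n$, we set
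\be\label{YW}
Y=\sum_{i,j,l}(x_i+x_j)(x_i+x_l)h_{ijl}^2,\qquad
W_l=d_lv_l-\sum_id_i(x_i+x_l)h_{iil}.
\ee
Note that $Y\leq4\|h\|^2$.

\begin{proposition}\label{grad}
We have
$$
\frac23\|h\|^2+Y+\frac34D\|v\|^2+3\<W,v\>\geq0.
$$
\end{proposition}

\proof We first show that
\be\label{elem}
2+(y+z)(5y+z)\geq3(1-y^2)(y+z)^2\quad\text{for}\;\;y,z\in[-1,1].
\ee
With $t=y+z$, this reads $2+4ty-(2-3y^2)t^2\geq0$. If $3y^2\geq2$, it holds because $ty\geq y^2-|y|\geq-1/4$. Otherwise the expression is concave in $t$, and at the endpoints $t=y\pm1$ it equals $y^2(5\pm6y+3y^2)\geq0$.

Now collect the terms of $\frac23\|h\|^2+Y$. For distinct $i,j,l$, the coefficient of $h_{ijl}^2$, averaged over the permutations of the indices, is
$$
\frac23+\frac12(x_i+x_j+x_l)^2-\frac16(x_i^2+x_j^2+x_l^2)>0.
$$
For $i\neq l$, the total coefficient of $h_{iil}^2$ is $2+(x_i+x_l)(5x_i+x_l)$, while that of $h_{lll}^2$ is $2/3+4x_l^2$. Set $z_{il}=(x_i+x_l)h_{iil}$. By \eqref{elem},
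\begin{align*}
\frac23\|h\|^2+Y+3\<W,v\>
&\geq\sum_l\Big(\sum_{i\neq l}3d_i(z_{il}^2-z_{il}v_l)+z_{ll}^2-3d_lz_{ll}v_l+3d_lv_l^2\Big)\\
&\geq\sum_l\Big(-\frac34\sum_{i\neq l}d_i-\frac94d_l^2+3d_l\Big)v_l^2\geq-\frac34D\|v\|^2.
\end{align*}
This is the desired inequality.\qed

\section{The proof of Theorem \ref{thm1}}

We begin with the two formulas that will be added. At each point, choose the normal basis so that $\<A_a,A_b\>=S_a\delta_{ab}$ with $S_1\geq S_2\geq\cdots$. The components $h^a_{ijl}$ of $\n\a$ are symmetric in the lower indices by the Codazzi equation, and trace-free by minimality. The formula of Simons \cite{Si} (see also \cite{Lu}) gives, for each $a$,
\be\label{simons}
\sum_{i,j}h^a_{ij}(\Delta\a)^a_{ij}=S_a(n-S_a)-\sum_b\|[A_a,A_b]\|^2.
\ee

\begin{lemma}\label{comm}
Let $B$ be a symmetric $2$-tensor on a Riemannian manifold, and let $W^B$ be the vector field with components $W^B_l=\sum_{i,j}(B_{ij}\n_jB_{il}-B_{il}\n_jB_{ij})$. Then
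$$
\dv W^B=\sum_{i,j,l}\n_lB_{ij}\n_jB_{il}-\|\dv B\|^2+\sum_{i<j}K_{ij}(b_i-b_j)^2,
$$
where the $b_i$ are the eigenvalues of $B$ and the $K_{ij}$ are the sectional curvatures in an orthonormal basis of eigenvectors.
\end{lemma}

\proof The second derivatives in $\dv W^B$ add up to
$$
\sum_{i,j,l}B_{ij}(\n_l\n_jB_{il}-\n_j\n_lB_{il}).
$$
By the Ricci identity, this equals $\sum_{i\neq j}K_{ij}(b_i^2-b_ib_j)$.\qed
\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{thm1}:}
We apply the notation of Section 1 to the eigenvalues $x_i$ of $A_1/\sqrt\kappa$. Thus $s=S_1/\kappa$ and $D=n-s$ are continuous functions on $M^n$. In a basis that diagonalizes $A_1$, set
$$
h_{ijl}=h^1_{ijl}/\sqrt\kappa,\qquad v_l=\sum_ix_ih_{iil},\qquad B=A_1^2/\kappa,
$$
and let $Y$ and $W$ be given by \eqref{YW}. None of $v$, $B$, $Y$, $W$ and $\C$ depends on the sign of $\xi_1$. Our weights are the decreasing functions of $D\geq1$ given by
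$$
\psi=e^{-3D/2}\quad\text{and}\quad\varphi=\beta\psi,\quad\text{where}\quad\beta=\frac{2+D}4+\frac1{100}.
$$
They satisfy $-2\psi'=3\psi$ and $-2\varphi'=(3\beta-1/2)\psi$. We also set
$$
\mathcal Q=\beta\|h\|^2+Y+(3\beta-3/2)\|v\|^2+3\<W,v\>.
$$
Proposition \ref{grad} gives
\be\label{Q}
\mathcal Q\geq(\beta-2/3)\|h\|^2+\frac3{100}\|v\|^2,
\ee
and $\beta>3/4$ because $D\geq1$.
\vspace{1ex}

\noindent\emph{Case $m=1$}. Here $2v=\n s=-\n D$, and \eqref{simons} gives
$$
\dv v=\|h\|^2-\kappa s(s-s_0).
$$
Moreover, $\n_lB_{ij}=(x_i+x_j)h_{ijl}$. Hence $\dv B=v$ and
\be\label{WB}
W^B_l=\sum_i(d_l-d_i)\n_iB_{il}=W_l.
\ee
Since $K_{ij}=1+\kappa x_ix_j$, Lemma \ref{comm} yields $\dv W=Y-\|v\|^2+\C$. Therefore
$$
\dv(\varphi v+\psi W)=\psi\big(\mathcal Q+\C-\beta\kappa s(s-s_0)\big).
$$
By \eqref{Q} and Proposition \ref{zero}, the right-hand side is at least $\psi\|h\|^2/12$. Integrating over $M^n$, we obtain $\n\a=0$, and then $S=0$ or $S=n$ by \eqref{simons}.

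If $S=n$, then by \cite{CCK} the map $f$ covers a Clifford torus $\Sf^j(\sqrt{j/n})\times\Sf^{n-j}(\sqrt{(n-j)/n})$ with $1\leq j\leq k$. The largest eigenvalue of $T$ is then $(n-j)/j$, so $T\leq\kappa I$ forces $j=k$. Since $\mathbb T^n$ is simply connected, $f$ is an embedding.
\vspace{2ex}

\noindent\emph{Case $n\geq n_0$}. Set $P=S-S_1$. Below, $n$ is large, and the constants in the symbol $O(\cdot)$ are independent of $n$, $m$ and $f$.

Since $\|[A_a,A_b]\|\leq2\|A_aA_b\|$ and $T\leq\kappa I$, we have
\be\label{br}
\sum_b\|[A_1,A_b]\|^2\leq4\kappa P\quad\text{and}\quad\sum_b\|[A_a,A_b]\|^2\leq4\kappa S_a.
\ee
Also, $S_a\leq S/2\leq n\kappa/2$ for $a\geq2$. Summing \eqref{simons} over $a$, we obtain on all of $M^n$, once $n\geq41$, that
\be\label{DS}
\frac1{2\kappa}\Delta S\geq\frac1\kappa\|\n\a\|^2-\kappa s(s-s_0)+\frac n4P.
\ee

On the open set $U=\{D<21\}$ we have $S_1\geq n-21$ and $P\leq\kappa D<32$. Hence $S_1$ is a simple eigenvalue of the Gram matrix there. It follows that $s$ and $B$ are smooth on $U$, and that $\xi_1$ is locally smooth.

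Given a point of $U$, extend $\xi_1$ from that point to a normal field $\xi$ by parallel transport along radial geodesics. Then $\|A_\xi\|^2\leq S_1$, with equality at the point. Together with \eqref{simons} and \eqref{br}, this shows that on $U$
\be\label{Ds}
\n s=2v\quad\text{and}\quad\dv v\geq\|h\|^2-\kappa s(s-s_0)-4P.
\ee

Next, we estimate the effect of the rotation of $\xi_1$. For $a\geq2$, set $\omega_{al}=\<\n^\perp_l\xi_1,\xi_a\>$. Differentiating the eigenvector equation for $\xi_1$ gives
$$
(S_1-S_a)\omega_{al}=\sum_{i,j}\big(h^1_{ijl}h^a_{ij}+h^1_{ij}h^a_{ijl}\big),
$$
and hence $\|\omega\|=O(n^{-1/2})\|\n\a\|$. We now have
$$
\n_lB_{ij}=(x_i+x_j)h_{ijl}+R_{ijl},\qquad R_{ijl}=\frac{x_i+x_j}{\sqrt\kappa}\sum_{a\geq2}\omega_{al}h^a_{ij}.
$$
The Cauchy--Schwarz inequality gives $\|R\|\leq2\sqrt P\|\omega\|$. Likewise, for any $\theta_i\in[-1,1]$, the vector with components $\sum_i\theta_iR_{ili}$ has length at most
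$$
2\sum_{a\geq2}\|A_a\|\Big(\sum_i\omega_{ai}^2\Big)^{1/2}\leq2\sqrt P\|\omega\|.
$$
Using the first equality in \eqref{WB}, we conclude that
\be\label{err}
\|R\|+\|\dv B-v\|+\|W^B-W\|=O(n^{-1/2})\|\n\a\|.
\ee

The sectional curvatures are
$$
K_{ij}=1+\kappa x_ix_j+\sum_{a\geq2}\big(h^a_{ii}h^a_{jj}-(h^a_{ij})^2\big).
$$
Since $\tr A_a=0$ and $0\leq d_i\leq1$, we have
$$
\sum_{i<j}h^a_{ii}h^a_{jj}(d_i-d_j)^2=-\Big(\sum_id_ih^a_{ii}\Big)^2\geq-DS_a
$$
and $\sum_{i<j}(h^a_{ij})^2(d_i-d_j)^2\leq S_a$. Thus Lemma \ref{comm} and \eqref{err} give on $U$
\be\label{DW}
\dv W^B\geq Y-\|v\|^2+\C-O(\mathcal E),
\ee
where $\mathcal E=P+n^{-1/2}(\|\n\a\|^2+\|v\|^2)$.

Set $\varepsilon=\varphi(20)$ and $\delta=\psi(20)$, and consider the Lipschitz vector field on $M^n$ given by
$$
Z=(\varphi-\varepsilon)_+v+(\psi-\delta)_+W^B+\frac{\varepsilon}{2\kappa}\n S.
$$
Its first two terms vanish where $D\geq20$. At such points $s<s_0$, so \eqref{DS} gives almost everywhere on that set
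\be\label{out}
\dv Z\geq\varepsilon\big(\|\n\a\|^2/\kappa+nP/4\big).
\ee
Where $D<20$, it follows from \eqref{DS}, \eqref{Ds}, \eqref{err} and \eqref{DW} that
\begin{align*}
\dv Z\geq{}&\big(\psi\mathcal Q-\delta Y\big)+\big((\psi-\delta)\C-\varphi\kappa s(s-s_0)\big)\\
&+\varepsilon\big(\|\n\a\|^2/\kappa-\|h\|^2\big)+\varepsilon nP/4-O(\mathcal E).
\end{align*}

The second term is nonnegative by Proposition \ref{zero}. This is clear if $s\leq s_0$. If $s>s_0$, then $D<2$, so $\psi-\delta\geq(1-e^{-27})\psi$, and we use $(1-e^{-27})(\beta+1/100)\geq\beta$.

For the first term, observe that $(\beta-2/3)\psi$ is a log-concave function of $D\in[1,20]$ that exceeds $4.8\,\delta$ at both endpoints. Hence \eqref{Q} and $Y\leq4\|h\|^2$ give
$$
\psi\mathcal Q-\delta Y\geq\frac45\delta\|h\|^2+\frac3{100}\delta\|v\|^2.
$$
The third term is nonnegative and accounts for the remaining components of $\n\a$. Since $\varepsilon$ and $\delta$ are absolute constants, the error $O(\mathcal E)$ is absorbed once $n$ exceeds an absolute constant $n_0$.

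Together with \eqref{out}, this gives $\dv Z\geq c(\|\n\a\|^2+P)$ almost everywhere on $M^n$, for some $c>0$. By the divergence theorem, $\n\a=0$ and $P=0$. Thus either $f$ is totally geodesic, or its first normal spaces form a parallel line subbundle of the normal bundle. In the latter case $f(M)$ lies in a totally geodesic $\Sf^{n+1}$ by \cite{Er}, and the case $m=1$ applies.\qed

\section{The proofs of Theorems \ref{thm2} and \ref{thm3}}

We use two known results. Li and Li \cite{LL} proved that any finite family of symmetric matrices satisfies
\be\label{lili}
N:=\sum_{a,b}\big(\<A_a,A_b\>^2+\|[A_a,A_b]\|^2\big)\leq\frac32S^2.
\ee
By do Carmo and Wallach \cite{CW}, any minimal isometric immersion of the $n$-sphere of curvature $n/(2n+2)$ into a unit sphere is congruent to the Veronese immersion, followed by a totally geodesic inclusion.
\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{thm2}:}
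By \eqref{gauss}, the eigenvalues $t_1,t_2,t_3$ of $T$ lie in $[0,5/4]$. In a basis of eigenvectors we have $K_{ij}=1+t_l-S/2$, where $\{i,j,l\}=\{1,2,3\}$. Set
$$
\mathcal K=\sum_{i<j}K_{ij}(t_i-t_j)^2.
$$

We first apply Lemma \ref{comm} to $T$. The tensor $X_{ijl}=\sum_{a,r}h^a_{ir}h^a_{rjl}$ is symmetric and trace-free in $j,l$, and $T\leq\frac54I$ gives $\|X\|^2\leq\frac54\|\n\a\|^2$. Since $\n_lT_{ij}=X_{ijl}+X_{jil}$, we have
$$
\sum_{i,j,l}\n_lT_{ij}\n_jT_{il}=\frac92\|X^s\|^2-\frac12\|X\|^2,
$$
where $X^s$ is the symmetrization of $X$. The trace of $X^s$ is $\frac23\dv T$. A symmetric $3$-tensor on $\R^3$ has squared norm at least $3/5$ times that of its trace, so $\frac92\|X^s\|^2\geq\frac65\|\dv T\|^2$. Hence
$$
\dv W^T\geq\mathcal K-\frac58\|\n\a\|^2.
$$
Adding $\frac12\Delta S=\|\n\a\|^2+3S-N$ and integrating, we obtain
\be\label{int3}
\int_M\Big(\frac38\|\n\a\|^2+3S-N+\mathcal K\Big)\leq0.
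\ee

We claim that $3S-N+\mathcal K\geq0$, with equality only if $T=0$ or $T=\frac54I$. If $S<2$, then all $K_{ij}$ are positive and the claim follows from \eqref{lili}.

Assume $S\geq2$. Let $T^0$ be the trace-free part of $T$, with eigenvalues $e_i=t_i-S/3$, and set
$$
\tau=\|T^0\|^2,\qquad z=\frac54-\frac S3\in[0,7/12],\qquad Q=\sum_{a,b}\<A_a,A_b\>^2.
$$
The operator $\sum_aA_a\wedge A_a$ on $2$-vectors has eigenvalues $K_{ij}-1$. Its squared norm is therefore $\|T\|^2-S^2/4$, and it also equals $\frac12\big(Q-\sum_{a,b}\tr(A_aA_b)^2\big)$. Here $\tr(A_aA_b)^2$ stands for the trace of $A_aA_bA_aA_b$. Since $N=Q+2\|T\|^2-2\sum_{a,b}\tr(A_aA_b)^2$, we obtain
$$
N=6\|T\|^2-S^2-Q=S^2+6\tau-Q.
$$

Now $Q$ is the squared norm of the operator $\mathcal G=\sum_aA_a\otimes A_a$, of trace $S$, on the five-dimensional space of trace-free symmetric matrices. Let $\mathcal L$ be the symmetric operator on this space with $\<\mathcal LA,A\>=\tr(T^0A^2)$. It is trace-free and $\<\mathcal G,\mathcal L\>=\tau$. Moreover, $\|\mathcal L\|^2=\tau/4+\tau/3$, where the two terms come from the off-diagonal and the diagonal matrices. Projecting $\mathcal G$ onto the identity and $\mathcal L$ gives $Q\geq S^2/5+12\tau/7$. Therefore
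\be\label{N3}
3S-N\geq3S-\frac45S^2-\frac{30}7\tau=z\Big(9-\frac{36}5z\Big)-\frac{30}7\tau.
\ee

If $z=0$, then $T=\frac54I$ and $\tau=\mathcal K=0$, so the claim holds. If $z>0$, then $e_i\leq z$ gives $\sum_i(e_i-z)(e_i+\tau/(3z))^2\leq0$, that is, $\sum_ie_i^3\leq z\tau-\tau^2/(3z)$. Hence
$$
\mathcal K=\Big(3-\frac S2\Big)\tau-3\sum_ie_i^3\geq\Big(\frac98-\frac32z\Big)\tau+\frac{\tau^2}z.
$$
Adding this to \eqref{N3} and minimizing over $\tau$, we obtain
$$
3S-N+\mathcal K\geq z\Big(9-\frac{36}5z-\Big(\frac{177}{112}+\frac34z\Big)^2\Big).
$$
The last factor is decreasing in $z$ and exceeds $0.7$ at $z=7/12$. This proves the claim.

It now follows from \eqref{int3} that either $T=0$ everywhere or $T=\frac54I$ everywhere. In the second case $M^3$ has constant curvature $3/8$, and \cite{CW} applies to its universal cover. Since the Veronese immersion identifies only antipodal points, $M^3$ is the sphere or $\R\mathbb P^3$.\qed
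\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{thm3}:}
Set $K=n/(2n+2)$, so that $\Ric_M\geq(n-1)K$. Suppose that $M^n$ is not simply connected. Let $\gamma$ be a shortest noncontractible closed curve, parametrized by arc length, and let $\ell$ be its length. Complete $e_1=\gamma'$ to an orthonormal basis $\{e_j\}$ at each point.

We follow \cite{LS}. Project each vector of an orthonormal basis of $\R^{n+m+1}$ onto $\mathrm{span}\{e_2,\dots,e_n\}$, and add the second variations of length for the resulting fields. Each of these is nonnegative, so \eqref{gauss} gives
\begin{align*}
0&\leq\int_\gamma\Big(\sum_{j\geq2}\|\a(e_1,e_j)\|^2-\Ric_M(e_1)\Big)\\
&=\int_\gamma\big(n-1-\|\a(e_1,e_1)\|^2-2\Ric_M(e_1)\big).
\end{align*}
The closed curve $f\circ\gamma$ in $\R^{n+m+1}$ has curvature $(1+\|\a(e_1,e_1)\|^2)^{1/2}$. Its total curvature is at least $2\pi$ by the Fenchel--Borsuk theorem. Hence $\int_\gamma(1+\|\a(e_1,e_1)\|^2)\geq4\pi^2/\ell$, and we obtain
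$$
\frac{4\pi^2}{\ell^2}\leq n-2(n-1)K=4K.
$$
Thus $\ell\geq\pi/\sqrt K$. By the choice of $\gamma$, it lifts to a minimizing segment in the universal cover. That cover therefore has diameter at least $\pi/\sqrt K$, and by Cheng's maximal diameter theorem \cite{Ch} it is the round sphere of curvature $K$. The result now follows from \cite{CW}.\qed

\end{document}
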